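\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\bE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}

\begin{document}

\title[Weak type maximal regularity]{A weak type $(1,1)$ theory for diffusion equations driven by arbitrary additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\bR^d$-valued process with independent increments which is continuous in probability, and let $u$ solve
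$$
\partial_t u=\cA(t)u+f \quad\text{in } (0,T)\times\bR^d,\qquad u(0,\cdot)=u_0,
$$
where $\cA(t)$ is the generator of $X$. Let $\psi$ be a real L\'evy exponent whose sublevel sets have doubling volume, for instance $\psi(\xi)=|\xi|^\alpha$. We prove that the endpoint maximal regularity estimate
$$
\|\psi(D)u\|_{L_{1,\infty}((0,T)\times\bR^d)}\le N\big(\|u_0\|_{L_1}+\|f\|_{L_1}\big)
$$
holds if and only if there is a $\kappa$ such that $|\bE e^{i\xi\cdot(X_t-X_s)}|\le 1/2$ whenever $(t-s)\psi(\xi)\ge\kappa$. No upper bound, smoothness, or comparison of L\'evy measures is assumed. If $\psi(\xi)=\phi(|\xi|^2)$ with a Bernstein function $\phi$, the hypothesis on $\psi$ is the weak scaling condition, and we show that it is necessary: without it the estimate fails for a process whose symbol is comparable to $\psi$. The method uses no bound on the fundamental solution. It applies to every positive contractive evolution satisfying the $L_2$-estimate, including kinetic equations.
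\end{abstract}

\maketitle

\section{Introduction}

The density of particles which move by jumps solves a parabolic equation with a non-local operator,
\begin{equation}\label{main eqn}
\partial_t u=\cA(t)u+f\quad\text{in }(0,T)\times\bR^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
The basic regularity question is whether $u$ gains as many derivatives as the order of $\cA(t)$. For second-order equations the answer of Calder\'on--Zygmund theory has two parts: an $L_p$-estimate for $1<p<\infty$, and a weak type estimate at $p=1$, which implies the first part and covers all data of finite mass.

For non-local operators
$$
\cA(t)u(x)=\int_{\bR^d}\big(u(x+y)-u(x)-1_{|y|<1}\,y\cdot\nabla u(x)\big)\,\mu_t(dy)
$$
the first part has been studied extensively. H. Dong and D. Kim \cite{DK} treated elliptic equations with measures comparable to $|y|^{-d-\alpha}dy$, and X. Zhang \cite{Z} treated measures lying between two stable ones. Scalable and anisotropic operators are considered in \cite{MP} and \cite{CKP}, and multipliers obtained by modulating a L\'evy measure in \cite{BB}. Recently H. Dong and J. Ryu \cite{DR} allowed very singular time-dependent measures whose symbols are bounded above and below by multiples of $|\xi|^\alpha$.

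Our starting point is the work of I. Kim, K.-H. Kim and P. Kim \cite{KKK}, where the operator is controlled only from below. There $\cA(t)$ is the generator of a sum $X^1+X^2$ of independent processes. The symbol of $X^1$ is smooth and comparable to $\phi(|\xi|^2)$, the function $\phi$ satisfies the weak scaling condition
\begin{equation}\label{scaling}
\frac{\phi(r_2)}{\phi(r_1)}\ge c\Big(\frac{r_2}{r_1}\Big)^{\delta},\qquad 0<r_1\le r_2<\infty,
\end{equation}
for some $c,\delta>0$, and $X^2$ is almost arbitrary. They proved that, for $u_0=0$,
\begin{equation}\label{KKK est}
\|\phi(\Delta)u\|_{L_p}\le N\|f\|_{L_p},\qquad 1<p<\infty .
\end{equation}
Their proof checks H\"ormander's condition for $X^1$, freezes the path of $X^2$, and averages over paths by Minkowski's inequality; see also \cite{KP}. The last step is not available at $p=1$, because $L_{1,\infty}$ is not normable.

In this article we determine when the endpoint estimate holds. Let $\psi$ be a real L\'evy exponent such that $r\mapsto|\{\psi\le r\}|$ is doubling. Theorem \ref{main thm} states that, for an arbitrary additive process $X$, the estimate
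\begin{equation}\label{intro est}
\lambda\,\big|\{(t,x):|\psi(D)u(t,x)|>\lambda\}\big|\le N\big(\|u_0\|_{L_1}+\|f\|_{L_1}\big),\qquad\lambda>0,
\end{equation}
is equivalent to a decay condition on the characteristic function of $X$. The one-sided bound $\Re\Psi(t,\xi)\ge\delta\psi(\xi)$ for the symbol of $-\cA(t)$ is more than enough. Theorem \ref{scaling thm} concerns the hypothesis on $\psi$. For $\psi(\xi)=\phi(|\xi|^2)$ with a Bernstein function $\phi$, estimate \eqref{intro est} holds for all such processes if and only if \eqref{scaling} holds. Thus, at the endpoint, the smoothness, the upper bound and the splitting $X^1+X^2$ can all be dropped, while the scaling condition cannot.

Some comments on the proof are in order. Y. Ouyang, D. Spector and C. B. Stockdale \cite{OSS} obtained the dimension-free weak type bound for the Riesz transform by solving an obstacle problem. They write $f=g+(-\Delta)^{1/2}w$, where $g$ is bounded and $w$ vanishes outside a small set, and use that $\nabla w$ vanishes outside the same set. The idea has since been developed for general Markov semigroups; see \cite{CD,Ou,BSD}. Such decompositions go back to \cite{BS} and to the filling scheme \cite{Ro}. Lemma \ref{decomp} below is a parabolic version, and we claim no originality for it.

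A single decomposition suffices if the operator applied to $w$ is local, or if its L\'evy measure is dominated by that of the generator. Under a condition on symbols neither is true, and nothing in the equation bounds the tail of $\psi(D)w$ directly. The new step is to solve the obstacle problem at all dyadic heights at once. The difference of two consecutive solutions has small support \emph{and} satisfies the $L_2$-estimate. We show that $\psi(D)$ maps such functions into $L_\theta$ for some $\theta<1$, and in $L_\theta$ the differences can be summed. This summation is modelled on the atomic decomposition of weak $H^1$ due to R. Fefferman and F. Soria \cite{FS}. Geometry enters only through $\psi$, one time slice at a time, and need not be adapted to the equation. For this reason the argument also applies to operators which are not translation invariant (Theorem \ref{evol thm}).

Section 2 contains the assumptions, examples and main theorems. The $L_\theta$-estimate is proved in Section 3, and Section 4 treats general evolution families. The two main theorems are proved in Sections 5 and 6. The Appendix describes the metric attached to $\psi$.

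We close with notation. We write $\bR^d_T=(0,T)\times\bR^d$, $\bT^d=\bR^d/\bZ^d$, and $|E|$ for Lebesgue measure. Functions may be complex-valued, and
$$
\|F\|_{L_{1,\infty}}=\sup_{\lambda>0}\lambda\,|\{|F|>\lambda\}| .
$$
The Fourier transform is $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, and $\sigma(D)$ is the Fourier multiplier operator in $x$ with symbol $\sigma$. The letter $N$ denotes constants whose value may vary.

\section{PDEs with generators of additive processes}

\subsection{Assumptions}

A function $b$ on $\bR^d$ is a \emph{L\'evy exponent} if $\bE e^{i\xi\cdot Z_t}=e^{-tb(\xi)}$ for some L\'evy process $Z$. Then $b$ is continuous, $\Re b\ge0$, $|b(\xi)|\le N(1+|\xi|^2)$, and $-b(D)$ is the generator of $Z$. Throughout, $\psi$ is a real L\'evy exponent. By the L\'evy--Khintchine formula $\psi$ is even and $\sqrt\psi$ is subadditive. We put $H^\psi_2=\{h\in L_2:\psi\hat h\in L_2\}$.

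\begin{assumption}\label{as doubling}
The function $V(r)=|\{\xi:\psi(\xi)\le r\}|$ is finite, and there is a constant $\Lambda$ such that $V(2r)\le\Lambda V(r)$ for all $r>0$.
\end{assumption}

Let $T\in(0,\infty]$ and let $X$ be an \emph{additive process}, by which we mean an $\bR^d$-valued process with independent increments which is continuous in probability. Set
$$
\varphi_{s,t}(\xi)=\bE e^{i\xi\cdot(X_t-X_s)},\qquad P_{s,t}h(x)=\bE h(x+X_t-X_s).
$$
By the solution of \eqref{main eqn} we mean
\begin{equation}\label{solution}
u(t)=P_{0,t}u_0+\cG f(t),\qquad \cG f(t)=\int_0^tP_{s,t}f(s)\,ds .
\end{equation}
We say that $X$ has \emph{exponent} $\Psi$ if $\varphi_{s,t}(\xi)=\exp(-\int_s^t\Psi(r,\xi)dr)$, where $\Psi$ is Borel, each $\Psi(t,\cdot)$ is a L\'evy exponent, and $\sup_{|\xi|\le1}|\Psi(t,\xi)|$ is locally integrable. Every such $\Psi$ comes from an additive process \cite[Section 9]{Sa}. In this case $\cA(t)=-\Psi(t,D)$, and \eqref{solution} is the solution of \eqref{main eqn} given by the Fourier transform, as in \cite{KKK}. Our theorems do not require $X$ to have an exponent.

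\begin{assumption}\label{as X}
There is a constant $\kappa>0$ such that, for $0\le s<t<T$ and $\xi\in\bR^d$,
$$
|\varphi_{s,t}(\xi)|\le\tfrac12\qquad\text{whenever}\qquad(t-s)\psi(\xi)\ge\kappa .
$$
\end{assumption}

\subsection{Examples}

\begin{example}\label{ex psi}
Let $\phi\not\equiv0$ be a Bernstein function with $\phi(0+)=0$, that is,
\begin{equation}\label{bernstein}
\phi(r)=\beta r+\int_0^\infty(1-e^{-rs})\,\mu(ds),\qquad\beta\ge0,\quad\int_0^\infty(1\wedge s)\,\mu(ds)<\infty .
\end{equation}
Then $\psi(\xi)=\phi(|\xi|^2)$ is a real L\'evy exponent and $V(r)=N(d)\phi^{-1}(r)^{d/2}$. Hence Assumption \ref{as doubling} is equivalent to \eqref{scaling}. The anisotropic exponent $\sum_j\phi_j(\xi_j^2)$ also satisfies Assumption \ref{as doubling} if each $\phi_j$ satisfies \eqref{scaling}.
\end{example}

\begin{example}
If $X$ has an exponent with $\Re\Psi(t,\xi)\ge\delta\psi(\xi)$, then Assumption \ref{as X} holds with $\kappa=\delta^{-1}\log2$. Adding an independent additive process to $X$ does not change $\kappa$. This covers the processes of \cite{KKK} when $\phi$ is a Bernstein function, and those of \cite{DR}. It also covers the symbols $\sum_ja_j(t)|\xi_j|^\alpha$ with locally integrable $a_j\ge\delta$, which are excluded in \cite{KKK}.
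\end{example}

\begin{example}
Ellipticity may fail at almost every time. Let $d=1$, $\psi(\xi)=|\xi|$, let $\epsilon_j(t)=\lfloor2^jt\rfloor\bmod2$ be the binary digits of $t$, and put
$$
\Psi(t,\xi)=\sum_{j\in\bZ}2^j\epsilon_j(t)\big(1-\cos(2^{-j}\xi)\big).
$$
If $2^j\le|\xi|<2^{j+1}$, then $\int_s^t\Psi(r,\xi)dr\ge(1-\cos1)\lfloor2^{j-1}(t-s)\rfloor$, so Assumption \ref{as X} holds with $\kappa=8$. On the other hand, $\Psi(t,2^l)\le3\cdot2^{l-M}$ if $\epsilon_j(t)=0$ for $|j-l|\le M$. Therefore $\liminf_{\xi\to\infty}\Psi(t,\xi)/\xi=0$ for almost every $t$.
\end{example}

\subsection{$L_1$-theory for diffusion equations}

We call a Borel function $b(t,\xi)$ \emph{admissible} if each $b(t,\cdot)$ is a L\'evy exponent and $|b(t,\xi)|\le\psi(\xi)$. In particular $\psi$ is admissible. Put $\cD=L_1(\bR^d_T)\cap L_2((0,T);H^\psi_2)$. For $f\in\cD$ the function $\psi(D)\cG f=\cG\psi(D)f$ is defined for every $X$.

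\begin{thm}\label{main thm}
Let $X$ be an additive process and $T\in(0,\infty]$.

(i) Suppose that Assumptions \ref{as doubling} and \ref{as X} hold. Let $u_0\in L_1\cap L_2(\bR^d)$ and $f\in L_1\cap L_2(\bR^d_T)$. Then $u(t)\in H^\psi_2$ for almost every $t$, and for every admissible $b$,
\begin{equation}\label{main est}
\|b(t,D)u\|_{L_{1,\infty}(\bR^d_T)}\le N\kappa\big(\|u_0\|_{L_1(\bR^d)}+\|f\|_{L_1(\bR^d_T)}\big),
\end{equation}
where $N$ depends only on $\Lambda$.

(ii) Conversely, if for some $W>0$
\begin{equation}\label{weak est}
\|\psi(D)\cG f\|_{L_{1,\infty}(\bR^d_T)}\le W\|f\|_{L_1(\bR^d_T)}\qquad\forall f\in\cD,
\end{equation}
then Assumption \ref{as X} holds with $\kappa=5W$.
\end{thm}

So, under Assumption \ref{as doubling}, the best constants $W$ and $\kappa$ are comparable, with factors depending only on $\Lambda$. The next theorem shows that the assumption on $\psi$ is sharp in the setting of Example \ref{ex psi}.

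\begin{thm}\label{scaling thm}
Let $\phi\not\equiv0$ be given by \eqref{bernstein}, $\psi(\xi)=\phi(|\xi|^2)$ and $T=\infty$. The following are equivalent.

(i) $\phi$ satisfies \eqref{scaling} for some $c,\delta>0$.

(ii) For every additive process satisfying Assumption \ref{as X}, there is a $W$ such that \eqref{weak est} holds.

Moreover, if (i) fails, then \eqref{weak est} fails for an additive process with a real exponent satisfying $\psi(\xi)\le\Psi(t,\xi)\le N(d)\psi(\xi)$ for all $t$ and $\xi$.
\end{thm}

For example, the estimate can fail for $\phi(r)=\log(1+r)$. We do not know whether Assumption \ref{as doubling} is necessary for general anisotropic $\psi$.

\begin{remark}
(i) By \eqref{main est}, the map $(u_0,f)\mapsto b(t,D)u$ extends by continuity to all integrable data. If $X$ has an exponent with $|\Psi|\le M\psi$, then $\Psi/M$ is admissible and we also get a weak type estimate for $\partial_tu$.

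(ii) Interpolating \eqref{main est} with the $L_2$-estimate \eqref{L2 additive} gives
$$
\|\psi(D)\cG f\|_{L_p}\le N(p,\Lambda)\kappa\|f\|_{L_p},\qquad1<p\le2 .
$$
On a finite interval $(0,T')$ with $T'<T$, the adjoint of $\psi(D)\cG$ is, after time reversal, the same operator for the process $X_{T'-t}-X_{T'}$. Hence the bound holds for all $1<p<\infty$. In particular we recover \eqref{KKK est} for Bernstein functions $\phi$.
\end{remark}

\section{$L_\theta$-estimates for functions with small support}

In this section Assumption \ref{as doubling} is in force and $N$ depends only on $\Lambda$. Put
$$
n=\log_2\Lambda,\qquad\theta=\frac{n+1}{n+2}\in(0,1).
$$

\begin{thm}\label{atom thm}
Let $b$ be a L\'evy exponent with $|b|\le\psi$. Let $a\in H^\psi_2$ be nonnegative, and suppose that $\Omega=\{a>0\}$ has finite measure. Then
\begin{equation}\label{atom est}
\int_{\bR^d}|b(D)a|^\theta\,dx\le N|\Omega|^{1-\theta/2}\|\psi(D)a\|_{L_2}^\theta .
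\end{equation}
\end{thm}

The proof uses the following geometry. Define
$$
\rho(y)=\sup_{\xi\ne0}\frac{1-\cos(\xi\cdot y)}{\psi(\xi)},\qquad U_t=\{y:\rho(y)<t\},\qquad U_t(z)=z+U_t .
$$
For $\psi(\xi)=|\xi|^\alpha$, the set $U_t$ is a ball of radius $N(\alpha)t^{1/\alpha}$. Let $\Pi_t=e^{-t\psi(D)}$.

\begin{lemma}\label{geometry}
(i) $\rho(x-y)^{1/2}$ is a metric on $\bR^d$ which induces the usual topology. The sets $U_t$ are bounded.

(ii) If a nonnegative measure $\nu$ satisfies $\int(1-\cos(\xi\cdot y))\,\nu(dy)\le\psi(\xi)$ for all $\xi$, then $\nu(\bR^d\setminus U_t)\le16\pi^2\Lambda^2/t$.

(iii) $|U_{Rt}|\le NR^n|U_t|$ for $R\ge1$ and $t>0$.

(iv) $\Pi_t$ is the convolution with a density $p_t$, and $p_{2\Lambda t}\ge N^{-1}|U_t|^{-1}$ on $U_t$.
\end{lemma}

We prove this lemma in the Appendix. By (i) and (iii), Lebesgue measure is doubling for the metric $\rho^{1/2}$. We use three standard facts.
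\begin{itemize}
\item Almost every point of a measurable set is a point of density with respect to the balls of this metric \cite[Theorem 1.8]{He}.
\item A family of balls of bounded radii has a disjoint subfamily whose five-fold dilates cover its union \cite[Theorem 1.2]{He}.
\item Since $\Pi_t$ is a semigroup of contractions of $L_1$ and $L_\infty$, the maximal ergodic theorem \cite[Section VIII.7]{DS} gives, with an absolute constant,
\begin{equation}\label{ergodic}
\Big\|\sup_{s>0}\Big|\frac1s\int_0^s\Pi_rh\,dr\Big|\,\Big\|_{L_2}\le N\|h\|_{L_2}.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{atom thm}]
\textbf{Step 1} (Reduction). For $\varepsilon>0$ let $b_\varepsilon=(1-e^{-\varepsilon b})/\varepsilon$. Since $\Re b\ge0$, we have $|b_\varepsilon|\le|b|\le\psi$, and so $b_\varepsilon(D)a\to b(D)a$ in $L_2$ as $\varepsilon\to0$. By Fatou's lemma it suffices to prove \eqref{atom est} for $b_\varepsilon$. If $\varepsilon\nu$ is the law at time $\varepsilon$ of the L\'evy process with exponent $b$, then
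$$
b_\varepsilon(D)a(x)=\int\big(a(x)-a(x+y)\big)\,\nu(dy),\qquad\int(1-\cos(\xi\cdot y))\,\nu(dy)=\Re b_\varepsilon(\xi)\le\psi(\xi).
$$
Thus we may assume that $b(D)$ has this form, with a finite measure $\nu$ to which Lemma \ref{geometry}(ii) applies. We may also assume $|\Omega|>0$.

\textbf{Step 2} (Covering). For a point of density $z\in\Omega$, let $j$ be the largest integer such that $|U_{4^{j-1}}(z)\cap\Omega|>\frac12|U_{4^{j-1}}|$. It exists and is bounded above independently of $z$, because $|U_t|\to\infty$ as $t\to\infty$. By maximality and Lemma \ref{geometry}(iii), the ball $Q=U_{4^j}(z)$ satisfies
\begin{equation}\label{balanced}
|Q|\le2|Q\setminus\Omega|,\qquad|Q|\le N|Q\cap\Omega| .
\end{equation}
Choose disjoint balls $Q_i=U_{t_i}(z_i)$ of this kind such that the balls $U_{25t_i}(z_i)$ cover $\Omega$ up to a null set. By \eqref{balanced},
\begin{equation}\label{sum Q}
\sum_i|Q_i|\le N|\Omega| .
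\end{equation}
Put
$$
a_i=a1_{U_{25t_i}(z_i)},\qquad m_i=\frac{\|a_i\|_{L_1}}{t_i|Q_i|},
$$
so that $a\le\sum_ia_i$ almost everywhere.

\textbf{Step 3} (Size of $a_i$). If $x\in Q_i$, then $U_{25t_i}(z_i)\subset U_{36t_i}(x)$. With $s_i=72\Lambda t_i$, Lemma \ref{geometry}(iii) and (iv) give $\|a_i\|_{L_1}\le N|Q_i|\,\Pi_{s_i}a(x)$. Let $\cM$ be the maximal function in \eqref{ergodic} for $h=\psi(D)a$. For almost every $x\notin\Omega$,
$$
\Pi_{s_i}a(x)=\Pi_{s_i}a(x)-a(x)=-\int_0^{s_i}\Pi_r\psi(D)a(x)\,dr\le s_i\cM(x).
$$
Hence $m_i\le N\cM$ almost everywhere on $Q_i\setminus\Omega$. These sets are disjoint, so \eqref{balanced} and \eqref{ergodic} yield
\begin{equation}\label{sum m}
\sum_im_i^2|Q_i|\le N\|\psi(D)a\|_{L_2}^2 .
\end{equation}

\textbf{Step 4} (Conclusion). Let $O=\bigcup_iU_{100t_i}(z_i)$. Then $|O|\le N|\Omega|$ by \eqref{sum Q}. By H\"older's inequality and Plancherel's theorem, $\int_O|b(D)a|^\theta dx$ is bounded by the right-hand side of \eqref{atom est}. Almost everywhere outside $O$ we have $a=0$, and therefore
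$$
|b(D)a(x)|\le\sum_ih_i(x),\qquad h_i(x)=\int a_i(x+y)\,\nu(dy).
$$
For each $i$, the complement of $O$ is covered by the shells
$$
S_{i,l}=\{x:100\cdot4^lt_i\le\rho(x-z_i)<100\cdot4^{l+1}t_i\},\qquad l=0,1,2,\dots
$$
If $x\in S_{i,l}$ and $a_i(x+y)\ne0$, then $\rho(y)^{1/2}\ge(10\cdot2^l-5)t_i^{1/2}\ge2^lt_i^{1/2}$. By Lemma \ref{geometry}(ii) and (iii),
$$
\int_{S_{i,l}}h_i\,dx\le N4^{-l}m_i|Q_i|,\qquad|S_{i,l}|\le N4^{ln}|Q_i| .
$$
Since $n(1-\theta)-\theta=-1/(n+2)$, H\"older's inequality gives
$$
\int_{S_{i,l}}h_i^\theta\,dx\le N4^{-l/(n+2)}m_i^\theta|Q_i| .
$$
Now we use $(\sum h_i)^\theta\le\sum h_i^\theta$ and sum over $l$ and $i$:
$$
\int_{\bR^d\setminus O}|b(D)a|^\theta dx\le N\sum_im_i^\theta|Q_i|\le N\Big(\sum_i|Q_i|\Big)^{1-\theta/2}\Big(\sum_im_i^2|Q_i|\Big)^{\theta/2}.
$$
Together with \eqref{sum Q} and \eqref{sum m}, this proves \eqref{atom est}.
\end{proof}

\section{PDEs with positive evolution families}

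Here we give up translation invariance. Let $G\subset\bR^d$ be a measurable set and $G_T=(0,T)\times G$. Functions on $G$ are extended by zero to $\bR^d$.

\begin{defn}
A \emph{positive contractive evolution family} on $G$ is a family of positivity preserving linear operators $P_{s,t}$, $0\le s\le t<T$, which are contractions of both $L_1(G)$ and $L_2(G)$, are strongly continuous in $(s,t)$ on both spaces, and satisfy $P_{s,s}=I$ and $P_{r,t}P_{s,r}=P_{s,t}$ for $s\le r\le t$.
\end{defn}

For such a family we define $\cG$ and $u$ by \eqref{solution}.

\begin{thm}\label{evol thm}
Let Assumption \ref{as doubling} hold and let $P_{s,t}$ be a positive contractive evolution family on $G$. Suppose that there is a $K>0$ such that
\begin{equation}\label{L2 hyp}
\|\psi(D)\cG f\|_{L_2(\bR^d_T)}\le K\|f\|_{L_2(G_T)}\qquad\forall f\in L_2(G_T).
\end{equation}
Then for $u_0\in L_1\cap L_2(G)$ and $f\in L_1\cap L_2(G_T)$ we have $u(t)\in H_2^\psi$ for almost every $t$, and for every admissible $b$,
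$$
\|b(t,D)u\|_{L_{1,\infty}(\bR^d_T)}\le N(\Lambda)K\big(\|u_0\|_{L_1(G)}+\|f\|_{L_1(G_T)}\big).
$$
\end{thm}

It is enough to prove this on $(0,T')$ for every $T'<T$. So in the proof we assume that $T<\infty$ and that the family is defined on $[0,T]$.

\begin{lemma}\label{decomp}
Let $0\le f\in L_1\cap L_2(G_T)$. For each $\lambda>0$ there is a function $g_\lambda$ on $G_T$ such that, with $w_\lambda=\cG(f-g_\lambda)$,

(i) $0\le g_\lambda\le\lambda$ and $\|g_\lambda\|_{L_1}\le\|f\|_{L_1}$;

(ii) $0\le w_{\lambda'}\le w_\lambda$ for $\lambda'\ge\lambda$;

(iii) $\lambda|\{w_\lambda>0\}|\le\|f\|_{L_1}$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ let $F(r)=F_{\lambda,\varepsilon}(r)=\lambda\min(r^+/\varepsilon,1)$. This function is Lipschitz and $F(0)=0$. By Picard iteration, the equation
\begin{equation}\label{penal}
w=\cG(f-F(w))
\end{equation}
has a unique real solution $w=w_{\lambda,\varepsilon}$ in $C([0,T];L_1\cap L_2)$.

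Let $\gamma\ge\lambda/\varepsilon$ and $\cG_\gamma h(t)=\int_0^te^{-\gamma(t-s)}P_{s,t}h(s)ds$. Fubini's theorem gives $\cG h=\cG_\gamma(h+\gamma\cG h)$. Thus $w$ also solves
$$
w=\cG_\gamma\big(f+\gamma w-F(w)\big),
$$
and it is the limit of the Picard iterates of this equation starting from zero. The operator $\cG_\gamma$ preserves positivity, and $r\mapsto\gamma r-F(r)$ is nondecreasing and vanishes at zero. Hence the iterates are nonnegative, and they decrease if $F$ is replaced by a larger function of the same form (with $\gamma$ large enough for both). Consequently $w_{\lambda,\varepsilon}\ge0$, and $w_{\lambda,\varepsilon}$ decreases as $\lambda$ increases or $\varepsilon$ decreases.

Put $g=g_{\lambda,\varepsilon}=F(w)$. By \eqref{penal}, for $s<t$,
$$
w(t)+\int_s^tP_{r,t}g(r)\,dr=P_{s,t}w(s)+\int_s^tP_{r,t}f(r)\,dr .
$$
All the terms are nonnegative, so integration over $G$ gives
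$$
\|w(t)\|_{L_1}+\int_s^t\|P_{r,t}g(r)\|_{L_1}dr\le\|w(s)\|_{L_1}+\int_s^t\|f(r)\|_{L_1}dr .
$$
Sum this over the intervals of a partition of $[0,T]$ and let the mesh tend to zero. By strong continuity and Fatou's lemma, $\|g\|_{L_1(G_T)}\le\|f\|_{L_1(G_T)}$.

As $\varepsilon\downarrow0$, the functions $w_{\lambda,\varepsilon}$ decrease to a limit $w_\lambda$, and they converge in $L_2(G_T)$. This gives (ii). Since $\|g_{\lambda,\varepsilon}\|_{L_2}^2\le\lambda\|f\|_{L_1}$, a subsequence of $g_{\lambda,\varepsilon}$ converges weakly in $L_2(G_T)$ to a function $g_\lambda$ satisfying (i). As $\cG$ is bounded on $L_2(G_T)$, we get $w_\lambda=\cG(f-g_\lambda)$. Finally, $g_{\lambda,\varepsilon}=\lambda$ on $\{w_\lambda>\delta\}$ when $\varepsilon\le\delta$. Hence $g_\lambda=\lambda$ almost everywhere on $\{w_\lambda>0\}$, and (iii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{evol thm}]
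\textbf{Step 1.} Assume that $u_0=0$ and that $f$ is nonnegative and bounded. Fix $\lambda>0$ and put $\lambda_k=2^k\lambda/K$. Let $k_0$ be the first integer $k\ge0$ with $\lambda_k\ge\|f\|_{L_\infty}$. For $0\le k<k_0$ let $g_k$ and $w_k$ be given by Lemma \ref{decomp} at height $\lambda_k$, and set $g_{k_0}=f$, $w_{k_0}=0$. Then $\|g_k\|_{L_2}^2\le\lambda_k\|f\|_{L_1}$ for $0\le k\le k_0$, and
$$
u=\cG g_0+\sum_{0\le k<k_0}a_k,\qquad a_k=w_k-w_{k+1}=\cG(g_{k+1}-g_k).
$$
The first expression for $a_k$ shows that $0\le a_k\le w_k$, and the second allows us to use \eqref{L2 hyp}. Thus
$$
|\{a_k>0\}|\le\lambda_k^{-1}\|f\|_{L_1},\qquad\|\psi(D)a_k\|_{L_2(\bR^d_T)}\le3K\big(\lambda_k\|f\|_{L_1}\big)^{1/2}.
$$
We apply Theorem \ref{atom thm} to $a_k(t,\cdot)$ for almost every $t$, and then H\"older's inequality in $t$:
\begin{align*}
\int_{\bR^d_T}|b(t,D)a_k|^\theta\,dxdt&\le N|\{a_k>0\}|^{1-\theta/2}\|\psi(D)a_k\|_{L_2(\bR^d_T)}^\theta\\
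&\le NK^\theta\lambda_k^{\theta-1}\|f\|_{L_1}=NK\lambda^{\theta-1}2^{-k(1-\theta)}\|f\|_{L_1}.
\end{align*}
Since $\theta<1$, these bounds are summable in $k$. Also, by \eqref{L2 hyp},
$$
\|b(t,D)\cG g_0\|_{L_2}^2\le K^2\lambda_0\|f\|_{L_1}=K\lambda\|f\|_{L_1}.
$$
Chebyshev's inequality now gives
\begin{align*}
|\{|b(t,D)u|>\lambda\}|&\le\frac4{\lambda^2}\|b(t,D)\cG g_0\|_{L_2}^2+\frac{2^\theta}{\lambda^\theta}\sum_k\int_{\bR^d_T}|b(t,D)a_k|^\theta dxdt\\
&\le\frac{NK}\lambda\|f\|_{L_1}.
\end{align*}

\textbf{Step 2.} If $f\ge0$ is unbounded, apply Step 1 to $f\wedge j$ and let $j\to\infty$, using \eqref{L2 hyp}. A complex-valued $f$ is a linear combination of four nonnegative functions, so the theorem holds when $u_0=0$. In general put
$$
f_\varepsilon(t)=f(t)+\varepsilon^{-1}1_{(0,\varepsilon)}(t)P_{0,t}u_0 .
$$
Then $\cG f_\varepsilon(t)=u(t)$ for $t\ge\varepsilon$, and $\|f_\varepsilon\|_{L_1}\le\|f\|_{L_1}+\|u_0\|_{L_1}$. This proves the assertion on $(\varepsilon,T)\times\bR^d$, and we let $\varepsilon\downarrow0$.
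\end{proof}

We give two applications. The first concerns stationary problems.

\begin{corollary}\label{elliptic}
Let Assumption \ref{as doubling} hold.

(i) If $b$ and $\Psi$ are L\'evy exponents with $|b|\le\psi\le\Re\Psi$, then the multiplier $(b/\Psi)(D)$ is of weak type $(1,1)$ with a constant $N(\Lambda)$.

(ii) Let $L$ be a nonnegative self-adjoint operator on $L_2(G)$ such that $e^{-tL}$ is sub-Markovian and $\|\psi^{1/2}(D)h\|_{L_2}\le\|L^{1/2}h\|_{L_2}$ on the domain of $L^{1/2}$. Then $\psi^{1/2}(D)L^{-1/2}$ is of weak type $(1,1)$ with a constant $N(\Lambda)$.
\end{corollary}

Part (ii) needs only a lower bound on the Dirichlet form. It allows measurable, singular jump kernels and Dirichlet conditions in an arbitrary open set.

\begin{proof}
In (i) let $A=\Psi(D)$. In (ii) let $A=L^{1/2}$ and $b=\psi^{1/2}$, and replace $\psi$ by $\psi^{1/2}$, which is a real L\'evy exponent with doubling constant $\Lambda^2$. In both cases $P_{s,t}=e^{-(t-s)A}$ is a positive contractive evolution family; in (ii) this follows by subordination. Moreover \eqref{L2 hyp} holds with $K=1$, by Young's inequality in $t$ combined with Plancherel's theorem or the spectral theorem.

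Let $f\in L_1\cap L_2$ and $h_\varepsilon=(\varepsilon+A)^{-1}f$. Then $\|Ah_\varepsilon\|_{L_1}\le2\|f\|_{L_1}$, and $h_\varepsilon=P_{0,t}h_\varepsilon+\cG(Ah_\varepsilon)(t)$ for all $t$. By Theorem \ref{evol thm},
$$
T\|b(D)h_\varepsilon\|_{L_{1,\infty}}\le N\big(\|h_\varepsilon\|_{L_1}+2T\|f\|_{L_1}\big).
$$
Divide by $T$ and let $T\to\infty$. Since $\psi>0$ almost everywhere, $A$ is injective and $Ah_\varepsilon\to f$ in $L_2$ as $\varepsilon\to0$. Hence $b(D)h_\varepsilon\to b(D)A^{-1}f$ in $L_2$, and the claim follows.
\end{proof}

The second application concerns the kinetic equation
\begin{equation}\label{kinetic}
\partial_tu+v\cdot\nabla_xu=-\Psi(t,D_v)u+f,\qquad u(0)=u_0,\qquad(x,v)\in\bR^{2d}.
\end{equation}
The $L_2$-estimate used below is of the type proved in \cite{Bo,Al}. For stable-like operators and $1<p<\infty$ see \cite{CZ}.

\begin{corollary}
Let $0<\alpha\le2$, and let $\Psi$ be the exponent of an additive process with $\Re\Psi(t,\eta)\ge|\eta|^\alpha$. For data in $L_1\cap L_2$, the solution of \eqref{kinetic} satisfies
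$$
\big\||D_v|^\alpha u\big\|_{L_{1,\infty}}+\big\||D_x|^{\frac\alpha{1+\alpha}}u\big\|_{L_{1,\infty}}\le N(d,\alpha)\big(\|u_0\|_{L_1}+\|f\|_{L_1}\big).
$$
\end{corollary}

\begin{proof}
The exponent $\psi(\xi,\eta)=|\xi|^{\alpha/(1+\alpha)}+|\eta|^\alpha$ on $\bR^{2d}$ satisfies Assumption \ref{as doubling}, and both summands are admissible. The measure preserving substitution $\tilde u(t,x,v)=u(t,x+tv,v)$ turns \eqref{kinetic} into \eqref{main eqn} with exponent $\Psi(t,\eta-t\xi)$. This defines the solution and shows that \eqref{kinetic} generates a positive contractive evolution family. It remains to check \eqref{L2 hyp}.

Fix $(\xi,\eta)$ and put $q(t)=\psi(\xi,\eta-t\xi)$. By Plancherel's theorem we need a uniform $L_2(dt)$-bound for the operator with kernel
$$
k(t,s)=1_{s<t}\,q(t)\exp\Big(-\int_s^t|\eta-r\xi|^\alpha dr\Big).
$$
Let $M=\max_{s\le r\le t}|\eta-r\xi|$. Then $(t-s)|\xi|\le2M$, and so $|\eta-r\xi|\ge M/2$ on a quarter of $[s,t]$. Also $2^\alpha(t-s)M^\alpha\ge(t-s)^{1+\alpha}|\xi|^\alpha\ge(t-s)|\xi|^{\alpha/(1+\alpha)}-1$. Therefore, with $c=c(\alpha)>0$,
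$$
\int_s^t|\eta-r\xi|^\alpha dr\ge c(t-s)\max_{[s,t]}q-N .
$$
It follows that $k(t,s)\le Nq(t)e^{-c(t-s)q(t)}$ and $k(t,s)\le Nq(t)e^{-c\int_s^tq}$. The first bound gives $\int k\,ds\le N$ and the second gives $\int k\,dt\le N$. Schur's test completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

We begin with a transference lemma in the spirit of de Leeuw \cite{dL}. It does not use Assumption \ref{as doubling}.

\begin{lemma}\label{transfer}
Let $X$ be an additive process and $0\le s<T$.

(i) If \eqref{weak est} holds, then
\begin{equation}\label{initial est}
\|\psi(D)P_{s,t}u_0\|_{L_{1,\infty}((s,T)\times\bR^d)}\le W\|u_0\|_{L_1}\qquad\forall u_0\in C_c^\infty(\bR^d).
\end{equation}

(ii) Suppose that \eqref{initial est} holds. If $h(x)=e^{i\xi_0\cdot x}h_0(x)$, where $\xi_0\in\bR^d$ and $h_0$ is smooth and $\bZ^d$-periodic, then $|\psi(D)P_{s,t}h|$ is periodic and
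$$
\|\psi(D)P_{s,t}h\|_{L_{1,\infty}((s,T)\times\bT^d)}\le2W\|h_0\|_{L_1(\bT^d)}.
$$
\end{lemma}

\begin{proof}
For (i), apply \eqref{weak est} to $f(t)=\varepsilon^{-1}1_{(s,s+\varepsilon)}(t)P_{s,t}u_0$ and let $\varepsilon\downarrow0$.

For (ii), take $0\le\chi\in C_c^\infty$ with $\chi=1$ on $[0,1]^d$ and $\int\chi\le2$. For integers $l\ge1$ put $\chi_l(x)=\chi(x/l)$. Write $h=\sum_{k\in\bZ^d}c_ke^{i\xi_k\cdot x}$, where $\xi_k=\xi_0+2\pi k$ and the $c_k$ decay rapidly. Fix $t$ and let $\sigma=\psi\varphi_{s,t}$, a continuous function of polynomial growth. Then
\begin{multline*}
\sigma(D)(h\chi_l)(x)-\chi_l(x)\sigma(D)h(x)\\
=\sum_k\frac{c_ke^{i\xi_k\cdot x}}{(2\pi)^d}\int\big(\sigma(\xi_k+\zeta/l)-\sigma(\xi_k)\big)\hat\chi(\zeta)e^{i\zeta\cdot x/l}\,d\zeta ,
\end{multline*}
which tends to zero uniformly in $x$ as $l\to\infty$. Hence, for $\lambda>0$,
$$
\liminf_{l\to\infty}\,l^{-d}|\{x\in[0,l]^d:|\sigma(D)(h\chi_l)|>\lambda\}|\ge|\{x\in\bT^d:|\sigma(D)h|>\lambda\}| .
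$$
Integrate in $t$, and use Fatou's lemma and \eqref{initial est} with $u_0=h\chi_l$. Since $l^{-d}\|h\chi_l\|_{L_1}\to\|h_0\|_{L_1(\bT^d)}\int\chi$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
\textbf{Step 1} (Sufficiency). The operators $P_{s,t}$ are convolutions with probability measures. By independence of the increments and continuity in probability, they form a positive contractive evolution family on $\bR^d$. As $\varphi_{s,t}=\varphi_{s,r}\varphi_{r,t}$, Assumption \ref{as X} implies
$$
|\varphi_{s,t}(\xi)|\le2^{-\lfloor(t-s)\psi(\xi)/\kappa\rfloor}.
$$
Since $\int_0^\infty\psi(\xi)2^{-\lfloor r\psi(\xi)/\kappa\rfloor}dr\le2\kappa$, Plancherel's theorem and Young's inequality in $t$ give
\begin{equation}\label{L2 additive}
\|\psi(D)\cG f\|_{L_2(\bR^d_T)}\le2\kappa\|f\|_{L_2(\bR^d_T)}.
\end{equation}
Thus (i) follows from Theorem \ref{evol thm}.

\textbf{Step 2} (Necessity). Assume \eqref{weak est}, and suppose that $|\varphi_{s,t}(\xi)|>1/2$ and $\psi(\xi)>0$. Then $|\varphi_{s,r}(\xi)|>1/2$ for all $r\in(s,t)$. For $h(x)=e^{i\xi\cdot x}$ we have $|\psi(D)P_{s,r}h|=\psi(\xi)|\varphi_{s,r}(\xi)|$. Lemma \ref{transfer} with $\lambda=\psi(\xi)/2$ yields $(t-s)\psi(\xi)\le4W$. This proves (ii).
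\end{proof}

\section{Proof of Theorem \ref{scaling thm}}

If \eqref{scaling} fails, then $\psi$ is nearly constant over a long range of frequencies. On such a range we replace the large jumps by a random walk with very few possible steps. Its symbol is still comparable to $\psi$, but it keeps the mass on a small set for a long time. Meanwhile $\psi(D)u$ stays away from zero on most of the complement. The steps are chosen at random, as in the construction of expanders by Alon and Roichman \cite{AR}.

For a L\'evy exponent $\Psi$, let $W(\psi,\Psi,T)\in[0,\infty]$ be the best constant in \eqref{initial est} for $s=0$ and $P_{0,t}=e^{-t\Psi(D)}$. It is nondecreasing in $T$, and a change of variables shows that
\begin{equation}\label{W scaling}
W\big(c\psi(r\,\cdot),c\Psi(r\,\cdot),T/c\big)=W(\psi,\Psi,T),\qquad c,r>0 .
\end{equation}
In this section $N$, $N_1$, $c_0$ and $c_1$ are positive and depend only on $d$.

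\begin{lemma}\label{block}
For every $T\ge1$ there is an $R=R(d,T)\ge4$ with the following property. Let $\phi$ be given by \eqref{bernstein}, with $\phi(1)=1$ and $\phi(R^2)\le2$, and let $\psi(\xi)=\phi(|\xi|^2)$. Then there is a real L\'evy exponent $\Psi$ such that $\psi\le\Psi\le N\psi$ and $W(\psi,\Psi,T)\ge c_0T/8$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (Splitting of $\psi$). Let $R\ge4$, to be fixed at the end. Since $1-e^{-x}\ge\frac12(x\wedge1)$, the inequality $\phi(R^2)\le2$ gives
\begin{equation}\label{flat}
\beta R^2+\int_0^\infty(R^2s\wedge1)\,\mu(ds)\le4 .
\end{equation}
Let $q_s$ be the kernel of $e^{s\Delta}$, and write $\psi=\psi_1+\psi_2$ with
$$
\psi_2(\xi)=\int(1-\cos(\xi\cdot y))J(y)\,dy,\qquad J=\int_{s>R^{-2}}q_s\,\mu(ds).
$$
Then $\psi_1$ is a real L\'evy exponent. By \eqref{flat} and $\|h-e^{s\Delta}h\|_{L_1}\le s\|\Delta h\|_{L_1}$,
\begin{equation}\label{small}
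\int J\,dy\le4,\qquad\|\psi_1(D)h\|_{L_1(\bT^d)}\le4R^{-2}\|\Delta h\|_{L_1(\bT^d)}
\end{equation}
for smooth periodic $h$. Also by \eqref{flat}, $\beta+\int_{s\le1/16}s\,\mu(ds)\le1/4$. As $\phi(1)=1$, this forces $\mu((1/16,\infty))\ge3/4$. The periodization of $q_s$ is bounded below uniformly for $s\ge1/16$. Hence, for some $c_0>0$,
\begin{equation}\label{J lower}
\sum_{k\in\bZ^d}J(x+k)\ge c_0\qquad\forall x\in\bR^d .
\end{equation}

\textbf{Step 2} (Construction of $\Psi$). Let $y_1,\dots,y_m$ be independent and uniformly distributed in $[0,1]^d$, and put
$$
\psi_5(\xi)=\frac1m\sum_{j=1}^m(1-\cos(\xi\cdot y_j)).
$$
There is a $c_1>0$ such that $\bE\psi_5(\xi)\ge2c_1$ for $|\xi|\ge1$. For each such $\xi$, Hoeffding's inequality bounds the probability that $\psi_5(\xi)<c_1$ by $e^{-mc_1^2/2}$. The function $\psi_5$ is $\sqrt d$-Lipschitz, and the annulus $1\le|\xi|\le R$ contains a $c_1/(2\sqrt d)$-net with at most $(NR)^d$ points. So we can fix $m\le N\log R$ and $y_1,\dots,y_m$ such that
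\begin{equation}\label{gap}
\psi_5(\xi)\ge c_1/2\qquad\text{for }1\le|\xi|\le R .
\end{equation}
Let $[y]$ be a point of $\bZ^d$ nearest to $y$, and define
\begin{gather*}
\psi_3(\xi)=1-e^{-|\xi|^2/R^2},\qquad\tilde\psi_2(\xi)=\int(1-\cos(\xi\cdot[y]))J(y)\,dy,\\
\psi_4(\xi)=\tilde\psi_2(\xi)+\sum_{j=1}^d(1-\cos\xi_j),\qquad\Psi_0=\psi_1+\psi_3+\psi_4+\psi_5 .
\end{gather*}
Put $e(\xi)=|\xi|^2\wedge1$. Since $\phi$ is concave and nondecreasing, $e\le\psi$. The inequality $1-\cos(x+x')\le2(1-\cos x)+2(1-\cos x')$ and \eqref{small} give
$$
\tilde\psi_2\le2\psi_2+Ne,\qquad\psi_2\le2\tilde\psi_2+Ne .
$$
The functions $\psi_3$, $\psi_5$ and $\sum_j(1-\cos\xi_j)$ are bounded by $Ne$, so $\Psi_0\le N\psi$. Conversely $e\le N\Psi_0$: use $\psi_4$ for $|\xi|\le1$, \eqref{gap} for $1\le|\xi|\le R$, and $\psi_3$ for $|\xi|\ge R$. Hence $\psi\le\psi_1+2\tilde\psi_2+Ne\le N_1\Psi_0$. We take $\Psi=N_1\Psi_0$.

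\textbf{Step 3} (Lower bound). In this step norms are taken on $\bT^d$. Let $h$ be a smooth probability density on $\bT^d$, supported in a cube of side $R^{-1/2}$, with $\|\Delta h\|_{L_1}\le NR$. For $0<t<T$ put
$$
u(t)=e^{-t\Psi(D)}h,\qquad\tilde u(t)=e^{-tN_1\psi_5(D)}h .
$$
The exponent $\psi_4$ vanishes on $2\pi\bZ^d$. By \eqref{small} and the analogous bound for $\psi_3$,
\begin{equation}\label{errors}
\|\psi_1(D)u(t)\|_{L_1}\le\frac NR,\qquad\|u(t)-\tilde u(t)\|_{L_1}\le tN_1\|(\psi_1+\psi_3)(D)h\|_{L_1}\le\frac{NT}R .
\end{equation}
We have $\tilde u(t,x)=\bE h(x+S_t)$, where $S$ is a compound Poisson process with rate $N_1$ and steps $\pm y_j$. Let $k\ge1$ be an integer. The probability of more than $k$ jumps before time $T$ is at most $N_1T/k$. With at most $k$ jumps, $S_t$ takes at most $(2m+1)^k$ values. Thus there is a set $E\subset\bT^d$ such that
\begin{equation}\label{sparse}
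|E|\le(2m+1)^kR^{-d/2},\qquad\int_{\bT^d\setminus E}\tilde u(t)\,dx\le\frac{N_1T}k .
\end{equation}
Since $u(t)$ is a probability density on $\bT^d$, \eqref{small} and \eqref{J lower} give
$$
-\psi(D)u=J*u-u\int J\,dy-\psi_1(D)u\ge c_0-4u-|\psi_1(D)u| .
$$
By \eqref{errors}, \eqref{sparse} and Chebyshev's inequality,
$$
|\{x\in\bT^d:|\psi(D)u(t,x)|\le c_0/2\}|\le(2m+1)^kR^{-d/2}+NT\Big(\frac1k+\frac1R\Big).
$$
Recall that $m\le N\log R$. Choose first $k$ and then $R$, depending only on $d$ and $T$, so that the right-hand side is at most $1/2$. Lemma \ref{transfer}(ii) with $\lambda=c_0/2$ then gives $c_0T/4\le2W(\psi,\Psi,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scaling thm}]
If (i) holds, then (ii) follows from Example \ref{ex psi} and Theorem \ref{main thm}.

Suppose that (i) fails. For every $R>1$ there is an $r_0>0$ with $\phi(R^2r_0)\le2\phi(r_0)$, since otherwise iteration would give \eqref{scaling}. Apply Lemma \ref{block} to $\phi(r_0\,\cdot)/\phi(r_0)$ and use \eqref{W scaling}. For each $j\ge1$ we obtain a real L\'evy exponent $\Psi_j$ and a finite $T_j\ge1$ such that
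$$
\psi\le\Psi_j\le N\psi,\qquad W(\psi,\Psi_j,T_j)\ge j .
$$
Divide $[0,\infty)$ into consecutive intervals of lengths $T_1,T_2,\dots$, and let $X$ be the additive process whose exponent is $\Psi_j$ on the $j$-th interval. It satisfies Assumption \ref{as X} with $\kappa=\log2$. Suppose that \eqref{weak est} holds for $X$. Lemma \ref{transfer}(i), applied at the left endpoint of the $j$-th interval, gives $W\ge j$ for every $j$, which is impossible.
\end{proof}

\section{Appendix: Proof of Lemma \ref{geometry}}

The role of Assumption \ref{as doubling} in on-diagonal estimates for $p_t$ is known; see \cite{JKLS}. The sets $U_t$ are analogues of the Bohr sets of additive combinatorics. Since $\sqrt\psi$ is subadditive,
\begin{equation}\label{subadd}
\psi(\xi+\eta)\le2\psi(\xi)+2\psi(\eta),\qquad\psi(k\xi)\le k^2\psi(\xi),\quad k=1,2,\dots
\end{equation}

\textbf{Proof of (i).} Let $r>0$, and take a Euclidean ball $B$ centred at zero on which $\psi\le r$. If $\psi(\xi)\le r$, then $\xi+B\subset\{\psi\le4r\}$. As $V(4r)<\infty$, the set $\{\psi\le r\}$ is bounded. Thus $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. By \eqref{subadd}, $\psi$ vanishes only at zero, and $\psi(\xi)\ge c(|\xi|^2\wedge1)$ for some $c>0$. It follows that $\rho$ is finite and $\rho(y)\to0$ as $y\to0$.

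The function $\rho$ is even, and $\sqrt\rho$ is subadditive because $2(1-\cos x)=|1-e^{ix}|^2$. Hence $\rho$ is continuous. Finally, $\rho(y)\ge2/\psi(\pi y/|y|^2)$ for $y\ne0$, so $\rho$ is positive away from zero and tends to infinity at infinity. This proves (i).

\textbf{Proof of (ii).} Let $\rho(y)\ge t$, and choose $\xi\ne0$ with $1-\cos(\xi\cdot y)>t\psi(\xi)/2$. Let $\vartheta\in(0,\pi]$ be the distance from $\xi\cdot y$ to $2\pi\bZ$. Then $\psi(\xi)\le\vartheta^2/t$. Put $k=\lfloor\pi/\vartheta\rfloor$, $\xi_0=k\xi$ and $r=\pi^2/t$. Since $\pi/2<k\vartheta\le\pi$, we have $\cos(\xi_0\cdot y)\le0$ and $\psi(\xi_0)\le r$. So for every $\eta$,
$$
1\le1-\cos(\xi_0\cdot y)\le2\big(1-\cos(\eta\cdot y)\big)+2\big(1-\cos((\eta+\xi_0)\cdot y)\big).
$$
Integrating over $\{\eta:\psi(\eta)\le r\}$ and using \eqref{subadd}, we get
$$
V(r)\le4\int_{\{\psi\le4r\}}(1-\cos(\eta\cdot y))\,d\eta\qquad\forall y\notin U_t .
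$$
Integration with respect to $\nu$ gives $V(r)\nu(\bR^d\setminus U_t)\le16rV(4r)\le16\Lambda^2rV(r)$, which is (ii).

\textbf{Proof of (iii) and (iv).} Put
$$
I(t)=(2\pi)^{-d}\int e^{-t\psi(\xi)}d\xi=(2\pi)^{-d}\int_0^\infty e^{-s}V(s/t)\,ds .
$$
By Assumption \ref{as doubling}, $I$ is finite and $I(t/2)\le\Lambda I(t)$. As $I$ is decreasing,
\begin{equation}\label{I doubling}
I(Rt)\le I(t)\le\Lambda R^nI(Rt),\qquad R\ge1 .
\end{equation}
Thus $\Pi_t$ has a continuous even density $p_t$ with $p_t\le p_t(0)=I(t)$. By the definition of $\rho$ and the inequality $xe^{-x}\le e^{-x/2}$,
$$
p_t(0)-p_t(y)\le\frac{\rho(y)}{(2\pi)^d}\int\psi e^{-t\psi}d\xi\le\frac{\rho(y)}tI(t/2)\le\frac{\Lambda\rho(y)}tI(t).
$$
Therefore
\begin{equation}\label{near diag}
p_{2\Lambda t}\ge\tfrac12I(2\Lambda t)\ge N^{-1}I(t)\qquad\text{on }U_t .
\end{equation}
Since $p_{2\Lambda t}$ has mass one, $|U_t|I(t)\le N$.

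For the reverse bound let $s=t/(32\pi^2\Lambda^2)$ and $\nu(dy)=s^{-1}p_s(y)dy$. Then $\int(1-\cos(\xi\cdot y))\,\nu(dy)=(1-e^{-s\psi(\xi)})/s\le\psi(\xi)$. By (ii) and \eqref{I doubling},
$$
\tfrac12\le\int_{U_t}p_s\,dy\le|U_t|I(s)\le N|U_t|I(t).
$$
Hence $|U_t|$ is comparable to $1/I(t)$. Now (iii) follows from \eqref{I doubling}, and (iv) from \eqref{near diag}. \qed

\end{document}
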